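\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round,comma]{natbib}
\usepackage{times,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conf}{\mathtt{conf}}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}

\title{\bf Contextual Zooming in Hindsight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In contextual bandits with similarity information, expected payoffs are Lipschitz with respect to a known metric on context-arm pairs. The main theorem of \citet{S14} bounds regret in terms of the packing numbers of the near-optimal pairs, in an arbitrary metric space and with an absolute constant. It is proved by growing an adaptive partition of the space and accounting for every cell.

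We give a simpler proof, with no partition. Our algorithm puts a ball of every dyadic radius around every pair it plays, gives each ball a permanent label after a fixed number of samples, and maximizes the smallest label. The analysis is one Hoeffding bound, one line of optimism, and one greedy packing chosen after the run. For completeness, we also give a compact proof of the same bound for the original contextual zooming algorithm.
\end{abstract}

\noindent{\bf Keywords:} contextual bandits, Lipschitz bandits, zooming dimension, packing numbers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A contextual bandit algorithm repeatedly sees a context, picks an arm, and collects a random payoff whose mean depends on both. When there are too many context-arm pairs to try, it must carry what it learns about one pair over to similar pairs. \citet{S14} showed that if similarity is expressed by a metric, then the cost of learning at each scale is governed by the pairs that are near-optimal at that scale. This paper gives a simpler proof of that theorem.

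\xhdr{The model: contextual bandits with similarity information.}
There are contexts $X$, arms $Y$, and a set $\mP\subset X\times Y$ of feasible pairs with a metric $\D\leq 1$. The algorithm knows $(\mP,\D)$ and the horizon $T\geq 2$. In round $t$ it receives a context $x_t$, chooses an arm $y_t$ with $p_t\triangleq(x_t,y_t)\in\mP$, and observes a payoff $\pi_t\in[0,1]$. Given the past and $p_t$, this payoff has mean $\mu(p_t)$, where the unknown function $\mu:\mP\to[0,1]$ satisfies
\begin{align}\label{eq:lip}
 |\mu(p)-\mu(q)|\leq \D(p,q) \qquad\text{for all } p,q\in\mP.
\end{align}
The contexts are arbitrary. Write $\mu^*(x)\triangleq\sup\{\mu(x,y):(x,y)\in\mP\}$. The \emph{badness} of a pair and the \emph{contextual regret} of the algorithm are
\[
 \Delta(x,y)\triangleq\mu^*(x)-\mu(x,y),
 \qquad
 R(T)\triangleq\textstyle\sum_{t=1}^T\Delta(p_t).
\]

\xhdr{Prior work: adaptive partitions.}
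The contextual zooming algorithm of \citet{S14} grows a tree of balls. Each ball has a domain, a running confidence radius, a pre-index and an index, and an activation rule decides when it gets a child. The proof establishes three invariants of this structure, compares the selected ball with its parent, makes a second comparison for the rounds that activate a ball, and then distributes the rounds among the balls. We know of no simpler proof of the full statement. The related arguments in Section~\ref{sec:related} either use similar machinery or treat more restricted settings.

\xhdr{Our contributions.}
We prove the same bound in the same generality, with the same packing numbers and an absolute constant. In our algorithm, a ball of radius $r$ becomes \emph{full} once it has seen $m_r\approx r^{-2}\log T$ payoffs, and its label is then their average plus $3r$. The proof has three steps.
\begin{enumerate}
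\item With high probability, each label lies between $\mu$ and $\mu+6r$ everywhere on its ball.
\item Hence a pair of badness above $6r$ is never played inside a full ball of radius $r$.
\item Hence the rounds with badness in $(6r,12r]$ split greedily into groups of size at most $m_r$, whose first members form an $r$-packing.
\end{enumerate}
There are no domains, parents, activation test or running confidence radii, and there are no invariants to maintain. Each scale is analyzed on its own. The proof also gives a stronger bound at no extra cost (Section~\ref{sec:improved}).

Slivkins's theorem asserts that an algorithm exists, and names contextual zooming as that algorithm. Our simplification comes from using a different one. So that the named algorithm is covered too, Section~\ref{sec:original} proves the bound for contextual zooming itself. That section condenses Slivkins's argument, and the new proof does not depend on it. We do not revisit his adjusted zooming number, his lower bounds, or his results on adversarial payoffs.

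\xhdr{Discussion.}
The usual zooming analysis pays for every ball that the algorithm creates. The algorithm must therefore keep its balls separated, and their centers near-optimal, while it runs and without knowing $\mu$. Most of the machinery serves this purpose. Here one payoff is shared by all balls that contain the played pair, so an extra ball costs only a term in a union bound. We can afford to create all of them. The analysis, which does know $\mu$, then picks the few to pay for.

\xhdr{Map of the paper.}
Sections~\ref{sec:related} and~\ref{sec:prelims} cover related work and preliminaries. The new algorithm and proof are in Section~\ref{sec:main}. Section~\ref{sec:original} treats the original algorithm.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related work}\label{sec:related}

Our selection rule follows the optimism principle behind UCB1 \citep{ACF02}. Regret bounds in terms of near-optimal sets in general metric spaces are due to \citet{KSU08} and \citet{BMSS11}; the latter also take a minimum of upper bounds from different scales. See \citet[Section~4.3]{S19} for a textbook account and \citet{PP26} for recent refinements. These results are context-free. From \citet{S14} we take the statement, most of the notation, and the idea that a well-sampled ball of radius $r$ limits the badness of nearby plays to $O(r)$.

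\xhdr{Adaptive partitions with contexts.}
\citet{CK20} and \citet{SBY21} prove zooming-type bounds for reinforcement learning, which includes contextual bandits. Both maintain adaptive partitions. The bound of \citet{CK20} assumes that the optimal value is Lipschitz in the context, and it depends on the doubling constant of the space. The theorem proved here allows neither.

\xhdr{Lipschitz envelopes.}
Without noise, maximizing the smallest available upper bound is the method of \citet{P72} and \citet{Sh72}. \citet{BCDG20} analyze it by packing the queried points separately in each layer of suboptimality. Lemma~\ref{lm:count} below is that argument with groups of $m_r$ rounds in place of single queries.

The algorithm closest to ours is LiP-UCB of \citet{OL26}. It also shares each observation among overlapping balls at all dyadic scales and maximizes the minimum of the resulting bounds. Its centers are fixed in advance, and its guarantee is a worst-case bound for context-free bandits on $[0,1]^d$.

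\xhdr{Nearest neighbors.}
Regarding a point as known once it has a fixed number of nearby samples is a standard device for exploration in metric spaces \citep{KKL03,PP13}, where it is used at a single scale. \citet{RMB18} analyze a nearest-neighbor UCB rule through a partition that exists only in the proof. They consider finitely many arms and i.i.d.\ contexts from a regular distribution.

Thus the ingredients have precedents. What we add is the observation that, if balls are centered at the played pairs and collect samples from their creation onward, then a greedy packing in order of time yields the full contextual theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelims}

Logarithms are natural. A \emph{dyadic} radius is one of $1,\frac12,\frac14,\ldots$\,, and all sums over $r$ range over dyadic radii.

\xhdr{Metric spaces.}
The ball $B=B(p,r)$ contains the points $q\in\mP$ with $\D(p,q)\leq r$, and $r(B)$ denotes its radius. An \emph{$r$-packing} is a set whose points are at pairwise distance at least $r$. The \emph{$r$-packing number} of a set is the largest size of an $r$-packing inside it.

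\xhdr{Concentration.}
The only outside result we use is Hoeffding's lemma \citep{H63}: a random variable $Z\in[0,1]$ satisfies $\E\,e^{\lambda(Z-\E Z)}\leq e^{\lambda^2/8}$ for all real $\lambda$. It gives the following standard form of the Azuma--Hoeffding inequality. Call a random set $S$ of rounds \emph{predictable} if, for each $t$, whether $t\in S$ is determined before $\pi_t$ is revealed.

\begin{lemma}\label{lm:azuma}
Fix a predictable set $S$, an integer $m\geq1$ and $\varepsilon>0$. The probability that $|S|\geq m$ and the average of $\pi_t-\mu(p_t)$ over the first $m$ rounds of $S$ exceeds $\varepsilon$ in absolute value is at most $2e^{-2m\varepsilon^2}$.
\end{lemma}

\begin{proof}
Discard all but the first $m$ rounds of $S$; the set remains predictable. Applying Hoeffding's lemma conditionally in each round gives
$\E\exp\sum_{t\in S}\big(\lambda(\pi_t-\mu(p_t))-\lambda^2/8\big)\leq1$.
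On the event in question, the exponent exceeds $2m\varepsilon^2$ for $\lambda=4\varepsilon$ or for $\lambda=-4\varepsilon$. Apply Markov's inequality to each.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The all-balls algorithm}\label{sec:main}

\subsection{Provable guarantees}

The definitions are those of \citet[Section~4.1]{S14}. The \emph{$r$-zooming number} $N_r$ is the $r$-packing number of
\[
 \mP_{\mu,r}\triangleq\{p\in\mP:\ \Delta(p)\leq12r\}.
\]
The \emph{contextual zooming dimension} with multiplier $c>0$ is
\[
 d_c\triangleq\inf\{d>0:\ N_r\leq c\,r^{-d}\text{ for all } r\in(0,1)\}.
\]
Regret is compared with the quantity
\begin{align}\label{eq:Phi}
 \Phi\triangleq\inf_{r_0\in(0,1)}
 \Big(r_0T+\sum_{r_0\leq r\leq1}\frac{N_r}{r}\,\log T\Big).
\end{align}

\begin{theorem}[\citealp{S14}]\label{thm:main}
There are an algorithm and an absolute constant $C$ such that, on every problem instance, $R(T)\leq C\,\Phi$ with probability at least $1-2T^{-2}$, and $\E[R(T)]\leq(C+2)\,\Phi$. Moreover, for every $c>0$ with $d_c<\infty$,
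\begin{align}\label{eq:dim}
 \Phi\leq 4c\;T^{1-1/(2+d_c)}\log T.
\end{align}
\end{theorem}

We prove this for Algorithm~\ref{alg:all}, with $C=48$. The algorithm does not depend on $r_0$ or $c$.

\subsection{Description of the algorithm}

Each round creates a ball of every dyadic radius around the pair just played. Balls created in different rounds count as different, even if they coincide as sets. Let
\[
 m_r\triangleq\lceil 2r^{-2}\log T\rceil,
 \qquad\text{so that}\qquad r^{-2}<m_r\leq4r^{-2}\log T.
\]
The \emph{sample} of the ball $B=B(p_s,r)$ created in round $s$ consists of the first $m_r$ rounds $t\geq s$ with $p_t\in B$. Once all $m_r$ have occurred, $B$ is \emph{full}, and $\nu(B)$ denotes their average payoff. The \emph{index} of a pair $p$ is the smallest label of a full ball around it:
\begin{align}\label{eq:index}
 U_t(p)\triangleq\min\{\nu(B)+3r(B):\ p\in B,\ B\text{ is full at the start of round }t\},
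\end{align}
where $\min\emptyset=+\infty$.

\begin{algorithm}[h]
\caption{The all-balls algorithm.}\label{alg:all}
\begin{algorithmic}[1]
\FOR{$t=1,\ldots,T$}
 \STATE Receive $x_t$. Play any feasible arm $y_t$ that maximizes $U_t(x_t,\cdot)$. Observe $\pi_t$.
 \STATE Create the ball $B(p_t,r)$ for each dyadic $r$.
 \STATE Add round $t$ to the sample of every created ball that contains $p_t$ and is not full.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Balls with $m_r>T$ never become full, so an implementation can omit them. This leaves at most $1+\log_4T\leq T$ radii. In particular $U_t$ takes finitely many values, and its maximum is attained.

\xhdr{Running time.}
\citet{S14} assumes an oracle that finds a feasible pair with a given context outside a given list of balls, if there is one. The same oracle suffices here. Sort the full balls by increasing label, find the longest prefix that leaves some feasible pair $(x_t,y)$ uncovered, and play that $y$. By binary search this takes $O(\log T)$ calls per round. The cost of our approach is memory: we store $O(T\log T)$ balls, while contextual zooming stores $O(T)$ and often far fewer.

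\subsection{Analysis of the algorithm: proof of Theorem~\ref{thm:main}}

\begin{claim}\label{cl:clean}
With probability at least $1-2T^{-2}$, every ball $B$ that becomes full satisfies
\begin{align}\label{eq:clean}
 |\nu(B)-\mu(p)|\leq3r(B)\qquad\text{for all }p\in B.
\end{align}
\end{claim}

\begin{proof}
Fix a round $s$ and a radius $r$ with $m_r\leq T$; there are at most $T^2$ choices. Let $B=B(p_s,r)$. The set $\{t\geq s:p_t\in B\}$ is predictable. By Lemma~\ref{lm:azuma}, except with probability $2e^{-2m_rr^2}\leq2T^{-4}$, if $B$ becomes full then $\nu(B)$ is within $r$ of the average of $\mu(p_t)$ over its sample. By~\eqref{eq:lip}, that average is within $2r$ of $\mu(p)$ for every $p\in B$. Now take a union bound.
\end{proof}

Call the run \emph{clean} if the event in Claim~\ref{cl:clean} holds. For dyadic $r$, let
\[
 S_r\triangleq\{t\leq T:\ 6r<\Delta(p_t)\leq12r\}.
\]

\begin{lemma}\label{lm:count}
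In a clean run, $|S_r|\leq m_rN_r$ for every dyadic $r$.
\end{lemma}

\begin{proof}
By~\eqref{eq:clean}, $U_t\geq\mu$ everywhere. So if $p_t$ lies in a ball $B$ of radius $r$ that is full at the start of round $t$, then
\begin{align}\label{eq:key}
 \mu^*(x_t)\;\leq\;\max_y U_t(x_t,y)\;=\;U_t(p_t)\;\leq\;\nu(B)+3r\;\leq\;\mu(p_t)+6r,
\end{align}
and therefore $t\notin S_r$.

Now empty $S_r$ greedily. Pick its earliest remaining round $s$, delete all remaining rounds $t$ with $p_t\in B(p_s,r)$, and repeat. Each round $t$ deleted in this step has $t\geq s$, and by~\eqref{eq:key} the ball $B(p_s,r)$ is not full at the start of round $t$. So $t$ belongs to the sample of this ball, and the step deletes at most $m_r$ rounds. The picked points $p_s$ lie in $\mP_{\mu,r}$ and are more than $r$ apart, so there are at most $N_r$ steps.
\end{proof}

Fix $r_0\in(0,1)$. Every round with badness above $12r_0$ belongs to some $S_r$ with $r_0\leq r\leq1$. In a clean run, therefore,
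\begin{align}\label{eq:sum}
 R(T)\;\leq\;12r_0T+\sum_{r_0\leq r\leq1}12r\,m_rN_r
 \;\leq\;12r_0T+48\sum_{r_0\leq r\leq1}\frac{N_r}{r}\log T.
\end{align}
Taking the infimum over $r_0$ gives $R(T)\leq48\,\Phi$.

The other two assertions are routine. Runs that are not clean add at most $T\cdot2T^{-2}\leq1$ to the expected regret, and $1\leq2\Phi$ because $\Phi\geq N_1\log T\geq\log2$.

For~\eqref{eq:dim}, let $d=d_c$. By continuity, $N_r\leq c\,r^{-d}$ for all $r\in(0,1)$. Since $\mP_{\mu,r}=\mP$ for $r\geq\frac1{12}$, letting $r\uparrow1$ also gives $1\leq N_1\leq c$. Summing a geometric series, $\sum_{r_0\leq r\leq1}N_r/r\leq2c\,r_0^{-d-1}$. The choice $r_0=T^{-1/(d+2)}$ yields $\Phi\leq(1+2c\log T)\,T^{1-1/(d+2)}$, and $1\leq2c\log T$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Improved regret bounds}\label{sec:improved}

The proof uses neither compactness of $\mP$ nor any continuity of $\mu^*$, and it lets each context depend on the past. Also, the packing in Lemma~\ref{lm:count} contains only played pairs of badness above $6r$. So~\eqref{eq:sum} holds with smaller packing numbers, taken over layers as in the context-free bound of \citet{KSU08}.

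\begin{corollary}
With probability at least $1-2T^{-2}$, Algorithm~\ref{alg:all} satisfies~\eqref{eq:sum} for all $r_0\in(0,1)$, with $N_r$ replaced by the $r$-packing number of
\[
 \{(x,y)\in\mP:\ x\in\{x_1,\ldots,x_T\},\ \ 6r<\Delta(x,y)\leq12r\}.
\]
\end{corollary}

The gain can be large. Since $N_r\geq1$ for all $r$, we always have $\Phi\geq\sqrt{2T\log T}$. But take a single context and finitely many arms at mutual distance $1$. Each suboptimal arm $y$ lies in exactly one layer, and for that layer $1/r\leq12/\Delta(y)$. Letting $r_0\to0$ in the corollary gives the familiar bound $O\big(\sum_{y:\,\Delta(y)>0}\log T/\Delta(y)\big)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The original contextual zooming algorithm}\label{sec:original}

\begin{theorem}\label{thm:original}
Theorem~\ref{thm:main} also holds for the contextual zooming algorithm of \citet{S14}, with $C=224$.
\end{theorem}

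The charging scheme below is Slivkins's. We shorten his proof by deriving both of its badness estimates from the single inequality~\eqref{eq:one}.

\subsection{Description of the algorithm}

The algorithm keeps a growing family of \emph{active} balls, starting from one ball of radius $1$. Let $n_t(B)$ count the rounds before $t$ in which $B$ was selected, and let $\nu_t(B)$ be their average payoff, or $0$ if there are none. Write $\D(B,B')$ for the distance between centers, and set
\begin{align*}
 \conf_t(B)&\triangleq4\sqrt{\log T/(1+n_t(B))},\\
 I_t(B)&\triangleq r(B)+\min_{B'\text{ active}}
   \big(\nu_t(B')+r(B')+\conf_t(B')+\D(B,B')\big).
\end{align*}
The \emph{domain} of an active ball is what remains of it after removing all active balls of smaller radius. In round $t$, among the balls whose domain contains a pair with context $x_t$, the algorithm selects a ball $B_t$ that maximizes $I_t$. It plays any such pair $p_t$ in the domain of $B_t$. If $\conf_{t+1}(B_t)\leq r(B_t)$, it then activates $B(p_t,r(B_t)/2)$, whose \emph{parent} is $B_t$.

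\subsection{Analysis: proof of Theorem~\ref{thm:original}}

Let $\mu(B)$ be the value of $\mu$ at the center of $B$. For all $k,m\leq T$, apply Lemma~\ref{lm:azuma} to the rounds in which the $k$-th active ball is selected, with $\varepsilon=2\sqrt{\log T/(1+m)}$. Each application fails with probability at most $2T^{-4}$. Using~\eqref{eq:lip}, with probability at least $1-2T^{-2}$ we have
\begin{align}\label{eq:clean2}
 |\nu_t(B)-\mu(B)|\leq r(B)+\tfrac12\conf_t(B)
 \qquad\text{for all $t\leq T$ and all active $B$}.
\end{align}
(If $n_t(B)=0$, the right side exceeds $1$.) Assume~\eqref{eq:clean2} from now on.

Each term in the minimum defining $I_t(B)$ is at least $\mu(B')+\D(B,B')\geq\mu(B)$. Hence $I_t(B)\geq\mu(p)$ for all $p\in B$. Every feasible pair lies in the domain of a smallest active ball containing it, so $B_t$ exists and $\mu^*(x_t)\leq I_t(B_t)$.

Now let $B'$ be any active ball with $\conf_{t+1}(B')\leq r(B')$. Since $r(B')\leq1$, this forces $n_{t+1}(B')\geq10$, and hence $\conf_t(B')\leq\frac43r(B')$. By~\eqref{eq:clean2},
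\[
 I_t(B_t)\leq r(B_t)+\mu(B')+4r(B')+\D(B_t,B').
\]
Since $\mu(B')\leq\mu(p_t)+r(B_t)+\D(B_t,B')$, we obtain
\begin{align}\label{eq:one}
 \Delta(p_t)\leq2r(B_t)+2\D(B_t,B')+4r(B').
\end{align}

Charge round $t$ to the ball activated in that round if there is one, and to $B_t$ otherwise. Let $r$ be the radius of the charged ball. If it is the initial ball, then $\Delta(p_t)\leq1=r$. If not, its parent $B'$ has radius $2r$ and has passed the activation test by the end of round $t$, so~\eqref{eq:one} applies:
\begin{itemize}
\item If the charged ball is activated in round $t$, then $B_t=B'$ and $\Delta(p_t)\leq12r$.\footnote{The corresponding step in \citet{S14} states $10r$, but its last inequality appears to omit the distance from $p_t$ to the center of $B_t$. This is harmless, as $12r$ is all that the theorem needs.}
\item Otherwise $r(B_t)=r$ and $\D(B_t,B')\leq2r$, so $\Delta(p_t)\leq14r$.
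\end{itemize}

By the first case, each active ball of radius $r$ has its center in $\mP_{\mu,r}$; for the initial ball this is trivial. A new center is taken from its parent's domain, so it lies outside all earlier active balls of radius $r$. Thus there are at most $N_r$ active balls of radius $r$.

If the $k$-th selection of such a ball activates nothing, then $k+1<16r^{-2}\log T$. So the ball is charged at most $16r^{-2}\log T$ rounds, including the round of its own activation. Bounding the rounds charged to balls of radius below $r_0$ separately, we get
\[
 R(T)\leq14r_0T+224\sum_{r_0\leq r\leq1}\frac{N_r}{r}\log T
 \qquad\text{for all }r_0\in(0,1).
\]
Hence $R(T)\leq224\,\Phi$. The bound in expectation follows as in Section~\ref{sec:main}, and~\eqref{eq:dim} does not depend on the algorithm. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

The contextual zooming bound does not require the algorithm to decide where to zoom. It is enough to keep an estimate at every scale around every played pair, and to leave the choice of a packing to the analysis. The adaptive partition remains useful for saving memory.

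Our proof uses the Lipschitz condition at suboptimal pairs, in the last inequality of~\eqref{eq:key}. It therefore does not answer the question of \citet{S14} about how far this condition can be weakened in the contextual setting.

\begin{small}
\begin{thebibliography}{99}

\bibitem[Auer et~al.(2002)]{ACF02}
P.~Auer, N.~Cesa-Bianchi, and P.~Fischer.
Finite-time analysis of the multiarmed bandit problem.
\emph{Machine Learning}, 47:235--256, 2002.

\bibitem[Bouttier et~al.(2020)]{BCDG20}
C.~Bouttier, T.~Cesari, M.~Ducoffe, and S.~Gerchinovitz.
Regret analysis of the Piyavskii--Shubert algorithm for global Lipschitz optimization.
arXiv:2002.02390, 2020.

\bibitem[Bubeck et~al.(2011)]{BMSS11}
S.~Bubeck, R.~Munos, G.~Stoltz, and C.~Szepesv\'ari.
$\mathcal{X}$-armed bandits.
\emph{Journal of Machine Learning Research}, 12:1655--1695, 2011.

\bibitem[Cao and Krishnamurthy(2020)]{CK20}
T.~Cao and A.~Krishnamurthy.
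Provably adaptive reinforcement learning in metric spaces.
In \emph{NeurIPS}, 2020. Corrected version: arXiv:2006.10875.

\bibitem[Hoeffding(1963)]{H63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Kakade et~al.(2003)]{KKL03}
S.~Kakade, M.~Kearns, and J.~Langford.
Exploration in metric state spaces.
In \emph{ICML}, 2003.

\bibitem[Kleinberg et~al.(2008)]{KSU08}
R.~Kleinberg, A.~Slivkins, and E.~Upfal.
Multi-armed bandits in metric spaces.
In \emph{STOC}, 2008. arXiv:0809.4882.

\bibitem[Ozaki and Liu(2026)]{OL26}
Y.~Ozaki and C.~Liu.
Cumulative regret analysis of the Piyavskii--Shubert algorithm in Lipschitz bandits.
arXiv:2611.40477, 2026.

\bibitem[Pazis and Parr(2013)]{PP13}
J.~Pazis and R.~Parr.
PAC optimal exploration in continuous space Markov decision processes.
In \emph{AAAI}, pages 774--781, 2013.

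\bibitem[Piyavskii(1972)]{P72}
S.~A. Piyavskii.
An algorithm for finding the absolute extremum of a function.
\emph{USSR Computational Mathematics and Mathematical Physics}, 12(4):57--67, 1972.

\bibitem[Potfer and Perchet(2026)]{PP26}
M.~Potfer and V.~Perchet.
Instance-dependent stochastic Lipschitz bandit.
arXiv:2605.29748, 2026.

\bibitem[Reeve et~al.(2018)]{RMB18}
H.~W.~J. Reeve, J.~Mellor, and G.~Brown.
The $k$-nearest neighbour UCB algorithm for multi-armed bandits with covariates.
In \emph{ALT}, 2018. arXiv:1803.00316.

\bibitem[Shubert(1972)]{Sh72}
B.~O. Shubert.
A sequential method seeking the global maximum of a function.
\emph{SIAM Journal on Numerical Analysis}, 9(3):379--388, 1972.

\bibitem[Sinclair et~al.(2021)]{SBY21}
S.~R. Sinclair, S.~Banerjee, and C.~L. Yu.
Adaptive discretization in online reinforcement learning.
arXiv:2110.15843, 2021.

\bibitem[Slivkins(2014)]{S14}
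A.~Slivkins.
Contextual bandits with similarity information.
\emph{Journal of Machine Learning Research}, 15:2533--2568, 2014. arXiv:0907.3986.

\bibitem[Slivkins(2019)]{S19}
A.~Slivkins.
Introduction to multi-armed bandits.
arXiv:1904.07272, 2019.

\end{thebibliography}
\end{small}

\end{document}
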